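\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title[Senior operators and spaces of smooth functions]{Senior operators and local
unconditional structure in spaces of smooth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C^T(\T^n)$ be the space of smooth functions generated by a collection
$T=(T_1,\dots,T_l)$ of differential operators with constant coefficients. We prove
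that if this space has local unconditional structure, or only the Gordon--Lewis
property, then $(T_1u,\dots,T_lu)$ is a measure with an atom for some formal
Fourier series $u$. It follows that one operator in the span of $T$ dominates the
others, both in the uniform norm on small balls and along polynomial curves of
frequencies. This contains the theorems of Kislyakov, Maksimov, and Stolyarov and
of Tselishchev, and needs no pattern of homogeneity.

For local and for hypoelliptic collections, the existence of such a measure is
necessary and sufficient for $C^T(\T^n)$ to be isomorphic to $C(\T)$. For general
collections, local unconditional structure does not imply isomorphism to $C(\T)$.
We determine which of these properties hold for every single operator on $\T^2$,
and Pell's equation provides a counterexample.
\end{abstract}
\maketitle

\section{Introduction}

In one variable, smoothness does not affect the isomorphic type of a space of
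continuous functions: $C^{(s)}(\T)$ is a copy of $C(\T)$. In several variables it
does, as was announced in \cite{G} and proved in \cite{H}. Later work (\cite{K},
\cite{KwP}, \cite{PS}, \cite{KSi}) showed that the classical and the anisotropic
spaces of smooth functions lack much weaker structural properties as well.

We work in the setting of \cite{KMS1}, \cite{KMS2}. Let $T=(T_1,\dots,T_l)$ be
differential operators with constant coefficients on $\T^n=\R^n/\Z^n$, not all zero.
The space $C^T(\T^n)$ is obtained from the trigonometric polynomials with the
seminorm $\|f\|_T=\max_j\|T_jf\|_\infty$ by factoring out the kernel and completing.
Up to isomorphism, it depends only on the linear span of $T$. We put
$e_k(x)=e^{2\pi ik\cdot x}$, define the \textit{symbols} $P_j$ by
$T_je_k=P_j(k)e_k$, and write $P=(P_1,\dots,P_l)$.

A Banach space has \textit{local unconditional structure} (l.u.st.) if the
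inclusions of its finite-dimensional subspaces factor through Banach lattices with
a uniform bound. Equivalently, its bidual is isomorphic to a complemented subspace
of a Banach lattice. The following property is weaker.

\begin{definition}
A Banach space $X$ has \textit{property} (U) if at least one of the following holds:
\begin{itemize}
\item[(U1)] every $1$-summing operator $X\to\ell^2$ factors through an $L^1$-space
(the Gordon--Lewis property);
\item[(U2)] $X^*$ embeds in a space that has l.u.st.\ and finite cotype.
\end{itemize}
\end{definition}

Spaces with l.u.st.\ satisfy (U1), see \cite{GL}, and quotients of $C(K)$-spaces
satisfy (U2). Property (U) passes to complemented subspaces.

The earlier results use mixed homogeneity. Fix $a_1,\dots,a_n>0$ such that
$\sum\alpha_i/a_i\leqslant1$ for all monomials $\partial^\alpha$ occurring in $T$.
The \textit{senior part} of an operator is the sum of its terms for which equality
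holds. Suppose that two of the senior parts are linearly independent. Kislyakov,
Maksimov, and Stolyarov (\cite{KMS1}, \cite{KMS2}) proved that the bidual of
$C^T(\T^n)$ is then not complemented in a $C(K)$-space. Under the same hypothesis,
Tselishchev \cite{Ts} proved that $C^T(\T^n)$ has neither l.u.st.\ nor property (U2).
To our knowledge, this is the strongest result so far.

Our main theorem dispenses with homogeneity. By a \textit{curve} we mean a map
$c\colon\Z\to\Z^n$ whose coordinates are polynomials with integer coefficients. It is
\textit{nondegenerate} if its image lies in no affine hyperplane. The zero
polynomial has degree $-\infty$.

\begin{theorem}\label{main}
If $C^T(\T^n)$ has property \textup{(U)}, then the linear span of $T$ has a basis
$S_1,\dots,S_m$, with symbols $Q_1,\dots,Q_m$, such that the following is true.
\begin{itemize}
\item[(a)] For every $\varepsilon>0$ there is $\delta>0$ such that
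\[
\|S_jf\|_\infty\leqslant\varepsilon\|S_1f\|_\infty,\qquad j=2,\dots,m,
\]
for all smooth $f$ whose support has diameter less than $\delta$.
\item[(b)] For every nondegenerate curve $c$ we have $Q_1\circ c\not\equiv0$ and
\[
\deg(Q_j\circ c)<\deg(Q_1\circ c),\qquad j=2,\dots,m.
\]
\end{itemize}
\end{theorem}

The results quoted above follow from (a). Indeed, let $f\in C_0^\infty(\R^n)$ and
$f_\lambda(x)=f(\lambda^{1/a_1}x_1,\dots,\lambda^{1/a_n}x_n)$. If $\sigma_j$ is the
senior part of $S_j$, then
$\lambda^{-1}\|S_jf_\lambda\|_\infty\to\|\sigma_jf\|_\infty$ as $\lambda\to\infty$.
So (a) forces $\sigma_2=\dots=\sigma_m=0$.

Here are some spaces that fail (U) although the earlier theorems do not apply to
them. First, the argument just given works in arbitrary real linear coordinates,
which need not respect the lattice. Thus it covers the pair
$\{(\partial_1-\sqrt2\,\partial_2)^2,\partial_2\}$. Second, let
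\[
S_0=2\pi i\partial_1-\partial_2^2,
\]
with symbol $4\pi^2(k_2^2-k_1)$. The pair $\{\id,S_0\}$ was left open in \cite{KMS1}.
All symbols in its span are constant on the curves $(t^2,t)$ and $(t^2+1,t)$. By (b),
$Q_2$ would vanish on both curves, which forces $Q_2=0$. Third, (b) has content even
for one operator. It applies to $S_0$, and also to
$\partial_1^2+\partial_2^2-\partial_3^2$ with the curve $(t^3-t,2t^2,t^3+t)$.

The proofs in \cite{KMS1}, \cite{KMS2}, and \cite{Ts} rest on an embedding theorem of
Sobolev type. We use a statement about measures instead.

\begin{definition}
A $\C^l$-valued measure $\mu$ on $\T^n$ is a \textit{$T$-gradient} if
$\hat\mu(k)\in\C P(k)$ for all $k\in\Z^n$. In other words,
$\mu=(T_1u,\dots,T_lu)$ for a formal Fourier series $u$.
\end{definition}

\begin{theorem}\label{atom}
If $C^T(\T^n)$ has property \textup{(U)}, then there is a $T$-gradient of the form
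$w\delta_0+\nu$, where $w\in\C^l\setminus\{0\}$ and $\nu$ has no atoms.
\end{theorem}

One would like to have a dichotomy with no hypothesis on $T$: \textit{either
$C^T(\T^n)$ is isomorphic to $C(\T)$, or it has no l.u.st.} We prove this for two
large classes of collections, with an exact criterion separating the two cases. In
general, however, the dichotomy is false. The reason is our second main result.

\begin{theorem}\label{sidon}
If $E\subset\Z^n$ is a Sidon set, then the space
$\{f\in C(\T^n)\colon\hat f|_E=0\}$ has l.u.st.
\end{theorem}

The closest result known to us is the recent theorem of Nasseri \cite{N} that the
quotient of $L^1$ by the span of the Rademacher functions embeds in $L^1$. Such an
embedding gives the Gordon--Lewis property. It does not by itself give l.u.st., for
which a complemented embedding in a lattice is needed.

In \S\ref{S2} we discuss converses to Theorems \ref{main} and \ref{atom} and their
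limits. These two theorems are proved in \S\ref{S3}, and Theorem \ref{sidon} is proved
in \S\ref{S4}. Neither \S\ref{S3} nor \S\ref{S4} depends on the theorems of \S\ref{S2}.
We refer to \cite{DJT} for standard facts about summing operators, cotype, and
l.u.st., and to \cite{GM} for those about measures and Sidon sets.

\section{Beyond Theorem \ref{main}}\label{S2}

\subsection{Statements}\label{notation}
We first fix notation for the whole paper. Let $B$ be the algebra of Fourier
transforms of measures on $\T^n$, with the total variation norm. We give $\C^l$ the
Euclidean norm and denote by $\Pi(k)$ the orthogonal projection onto $\C P(k)$. By
Fej\'er's theorem, $f\mapsto(T_jf)_j$ identifies $C^T(\T^n)$ with
\[
X=\{f\in C(\T^n;\C^l)\colon\hat f(k)\in\C P(k)\text{ for all }k\}.
\]
Let $P^0$ be the homogeneous component of top degree $d$ of the vector polynomial $P$.
Fix $\xi\in\Z^n\setminus\{0\}$ with $P^0(\xi)\ne0$, put $w=P^0(\xi)/|P^0(\xi)|$, and let
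$\Pi_w$ be the orthogonal projection onto $\C w$. Since
$t^{-d}P(t\xi+h)\to P^0(\xi)$, we have
\begin{equation}\label{flat}
\Pi(t\xi+h)\to\Pi_w\quad\text{as }t\to+\infty,\quad\text{for every }h\in\Z^n.
\end{equation}

We start with a criterion valid for all $T$. It comes from the classical averaging of
projections, as in \cite{H}, and we use it as a tool.

\begin{proposition}\label{crit}
The following are equivalent:
\begin{itemize}
\item[(a)] $C^T(\T^n)$ is isomorphic to $C(\T)$;
\item[(b)] the bidual of $C^T(\T^n)$ is isomorphic to a complemented subspace of a
$C(K)$-space;
\item[(c)] there are functions $a_1,\dots,a_l$ on $\Z^n$ such that $a_jP_i\in B$ for all
$i,j$ and $\sum_ja_j(k)P_j(k)=1$ whenever $P(k)\ne0$.
\end{itemize}
\end{proposition}

We call $T$ \textit{local} if the linear span of $P_1,\dots,P_l$ is invariant under
translations of the argument, or equivalently under differentiation. The classical
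spaces $C^{(s)}(\T^n)$ come from local collections. We call $T$
\textit{hypoelliptic} if $P(y)\ne0$ for all large $y\in\R^n$ and
$|\partial^\alpha P(y)|=o(|P(y)|)$ as $y\to\infty$ for every $\alpha\ne0$.

\begin{theorem}\label{dich}
If $T$ is local or hypoelliptic, then the following are equivalent:
\begin{itemize}
\item[(i)] $C^T(\T^n)$ is isomorphic to $C(\T)$;
\item[(ii)] $C^T(\T^n)$ has l.u.st.;
\item[(iii)] $C^T(\T^n)$ has property \textup{(U)};
\item[(iv)] some $T$-gradient has an atom.
\end{itemize}
If $T$ is hypoelliptic, they are also equivalent to
\begin{itemize}
\item[(v)] there are $C,\delta>0$ and an operator $S$ in the span of $T$ such that
$\|f\|_T\leqslant C\|Sf\|_\infty$ for all smooth $f$ whose support has diameter less
than $\delta$.
\end{itemize}
\end{theorem}

The other pair left open in \cite{KMS1}, namely $\{\id,\partial_1+\sqrt2\,\partial_2\}$,
is local and generates a space isomorphic to $C(\T)$. This case is elementary. The
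operator $\id+\partial_1+\sqrt2\,\partial_2$ maps the space isomorphically onto
$C(\T^2)$, with inverse
$g\mapsto\int_0^\infty e^{-s}g(x_1-s,x_2-\sqrt2s)\,ds$.

\subsection{Arithmetic effects}
Outside these classes a third possibility appears. For one operator on $\T^2$ we can
say exactly when.

\begin{theorem}\label{tri}
Let $S$ be a nonzero operator on $\T^2$, and let $E$ be the set of zeros of its
symbol in $\Z^2$.
\begin{itemize}
\item[(1)] If $E$ lies on finitely many straight lines, then $C^{\{S\}}(\T^2)$ is
isomorphic to $C(\T)$.
\item[(2)] If $E$ contains the image of a nondegenerate curve, then $C^{\{S\}}(\T^2)$
fails \textup{(U)}.
\item[(3)] In all other cases, $C^{\{S\}}(\T^2)$ has l.u.st., but its bidual is not
isomorphic to a complemented subspace of a $C(K)$-space.
\end{itemize}
\end{theorem}

Case (3) occurs for
\[
S=\partial_1^2-2\partial_2^2+4\pi^2\id,
\]
where $E$ is the set of solutions of Pell's equation $k_1^2-2k_2^2=1$. This disproves
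the general dichotomy.

Requiring $\id\in T$ does not restore it. With the same $S$, let
$T=\{\id,(\id-\Delta)S\}$. The reciprocal of the symbol of $(\id-\Delta)S$ is square
summable over $\Z^2\setminus E$. Hence, if $f'$ is the part of a trigonometric polynomial
$f$ with spectrum in $E$, then
$\|f\|_T\asymp\|f'\|_\infty+\|(\id-\Delta)S(f-f')\|_\infty$. Since $E$ is a Sidon set,
$C^T(\T^2)$ is isomorphic to $\ell^1\oplus C^{\{S\}}(\T^2)$. This space again has
l.u.st.\ and is not isomorphic to $C(\T)$.

In high dimensions there can be no effective classification.

\begin{proposition}\label{undec}
For some $n$, no algorithm decides whether an operator $S$ on $\T^n$, given by a symbol
with integer coefficients, generates a space isomorphic to $C(\T)$. The same is true
for l.u.st.
\end{proposition}

\begin{proof}
By Matiyasevich's theorem \cite{Ma}, for some $r$ no algorithm decides whether a
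polynomial $H\in\Z[y_1,\dots,y_r]$ has a zero in $\Z^r$. Take $n=r+2$ and the symbol
$H(y)^2+(k_1-k_2^2)^2$. If $H$ has no integer zero, the space is $C(\T^n)$. If
$H(y_0)=0$, the functions with spectrum in $\{y_0\}\times\Z^2$ form a complemented
subspace isomorphic to $C^{\{S_0\}}(\T^2)$, which fails (U).
\end{proof}

We do not obtain a necessary and sufficient condition for l.u.st.\ that covers all
collections. In particular, we do not know whether the conclusion of Theorem \ref{atom}
implies l.u.st.\ for every collection on $\T^2$.

\subsection{Proof of Proposition \ref{crit}}
Clearly, (a) implies (b). Assume (b). Since $X^{**}$ is complemented in its own bidual,
it is isomorphic to a complemented subspace of the injective space $C(K)^{**}$. So the
inclusion $X\to X^{**}$ extends to an operator $W\colon C(\T^n;\C^l)\to X^{**}$.

Let $\sigma_N$ be the Fej\'er operators on $X$. The operator $\sigma_N^{**}W$ has finite
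rank, takes values in $X$, and equals $\sigma_N$ on $X$. Averaging it over translations,
we obtain a multiplier of norm at most $\|W\|$ with the same properties. A subsequence of
the symbols of these multipliers converges pointwise to a matrix function $M$ with entries
in $B$, and $M(k)$ is a projection onto $\C P(k)$ for each $k$. Writing $M_{ij}=P_ia_j$
and taking the trace, we get (c).

Assume (c). The multiplier $(P_ia_j)_{i,j}$ projects $C(\T^n;\C^l)$ onto $X$, and
$C(\T^n;\C^l)$ is isomorphic to $C[0,1]$ and to $C(\T)$ by Milyutin's theorem. Rosenthal
\cite{R} proved that a complemented subspace of $C[0,1]$ with nonseparable dual is
isomorphic to $C[0,1]$. So it suffices to show that $X^*$ is nonseparable.

Put $\phi_x(f)=\langle f(x),w\rangle$. For $x\ne y$, choose $h$ with
$|e_h(x)-e_h(y)|\geqslant1$ and let $F=e_h-e_h(y)$. By \eqref{flat}, the distance from
$e_{t\xi}Fw$ to $X$ tends to zero as $t\to+\infty$. Since $\|F\|_\infty\leqslant2$,
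$|F(x)|\geqslant1$, and $F(y)=0$, we get $\|\phi_x-\phi_y\|\geqslant1/2$. \qed

\subsection{Proof of Theorem \ref{dich}}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear, and
(iii)$\Rightarrow$(iv) follows from Theorem \ref{atom}. In Subsection \ref{deduce} we shall
see that (iv) implies (v) for every $T$. Let
\[
\mathcal A=\{a\colon\Z^n\to\C\;\colon\;aP_i\in B\text{ for all }i\},\qquad
\mathcal I=\Big\{\sum_ja_jP_j\colon a_j\in\mathcal A\Big\}.
\]
Then $\mathcal I$ is an ideal in $B$.

\textbf{Local case:} (iv)$\Rightarrow$(i). Since the span of the symbols is invariant
under shifts, so are $\mathcal A$ and $\mathcal I$. By (iv), after a translation and a
normalization, there is a scalar measure $\mu$ with $\hat\mu\in\mathcal I$ and
$\mu(\{0\})=1$. Let $\Phi_N$ be the Fej\'er kernel divided by its value at $0$. The
transform of the measure $\Phi_N\mu$ is a finite linear combination of shifts of
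$\hat\mu$, so it lies in $\mathcal I$. By dominated convergence,
$\|\Phi_N\mu-\delta_0\|\to0$. Hence $\mathcal I$ contains an invertible element, so
$1\in\mathcal I$. This gives condition (c) of Proposition \ref{crit}.

\textbf{Hypoelliptic case:} (v)$\Rightarrow$(i). Let $Q$ be the symbol of $S$, and let $U$
be a small ball centered at $0$, of diameter less than $\delta$. Apply (v) to
$\zeta(x)e^{2\pi iy\cdot x}$, where $y\in\R^n$, $\zeta\in C_0^\infty(U)$, and $\zeta=1$
near $0$. The Leibniz formula gives
\[
|P(y)|\leqslant C'\sum_\alpha|\partial^\alpha Q(y)|=C'|Q(y)|+o(|P(y)|).
\]
Thus $|P|\leqslant2C'|Q|$ near infinity, and $\partial^\alpha Q=o(Q)$ for $\alpha\ne0$.
By H\"ormander's theorem \cite[\S11.1]{Ho}, a distribution $v$ is then smooth on every
open set on which $Sv$ is smooth.

The polynomial $Q$ has finitely many zeros in $\Z^n$. Put $a=0$ at these points and $a=1/Q$
elsewhere. Let $r_j$ be the distribution with $\hat r_j=aP_j$. Then $Sr_j-T_j\delta_0$ is
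a trigonometric polynomial, so $r_j$ is smooth away from $0$.

Next we use the Hahn--Banach theorem as in \cite{LM}. By (v), there is a measure $\rho_j$
with $(T_jf)(0)=(Sf*\rho_j)(0)$ for all $f\in C_0^\infty(U)$. This means that
$S\rho_j=T_j\delta_0$ in $U$. Therefore $r_j-\rho_j$ is smooth in $U$, and $r_j$ is a
measure on $\T^n$. So $a\in\mathcal A$, and $aQ\in\mathcal I$ equals $1$ outside a finite
set. Finitely supported functions belong to $\mathcal A$, so a correction on this set
gives condition (c) of Proposition \ref{crit}. \qed

\subsection{Proof of Theorem \ref{tri}}
Here $X=\{f\in C(\T^2)\colon\hat f|_E=0\}$, and condition (c) of Proposition \ref{crit}
says that $\mathbf 1_E\in B$. Statement (2) follows from Theorem \ref{main}(b). So assume
that $E$ contains the image of no nondegenerate curve, as is automatic in case (1).

Let $Z$ be an irreducible component of the complex zero set of the symbol. Suppose that $Z$
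is not a line and has infinitely many integer points. These points are Zariski dense in $Z$,
so $Z$ is defined over $\Q$. Siegel's theorem (see \cite{Se}) says that the normalization of
such a curve is a projective line with one or two points removed. As $Z$ has nonsingular
rational points, this projective line is $\mathbb P^1$ over $\Q$.

Suppose one point is removed. Then $Z$ has a birational parametrization $c\in\Q[t]^2$
defined over $\Q$, and $c(t_0)\in\Z^2$ for some $t_0\in\Q$. For a suitable positive integer
$q$, the map $t\mapsto c(t_0+qt)$ is a nondegenerate curve in $E$. This has been excluded.

So two points are removed. They are defined over a field $\K$ with $[\K:\Q]\leqslant2$. The
coordinate ring of the normalization is $\K[u,u^{-1}]$, and it is integral over the ring
generated by $\K$ and the coordinates $k_1,k_2$. Hence there is a positive integer $q$ such
that $qu$ and $q/u$ are algebraic integers of $\K$ at every nonsingular integer point of
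$Z$. The ideal $(qu)$ then divides $(q^2)$, so these values of $u$ fall into finitely many
classes modulo units. By Dirichlet's unit theorem, $\K$ is real quadratic and the values lie
in finitely many progressions $\{u_i\eta^m\}_{m\in\Z}$ with $\eta>1$.

Moreover, $|k|$ is comparable to a positive power of $|u|$ as $u\to\infty$, and to a negative
power as $u\to0$. So the number of integer points of $Z$ in an annulus $R\leqslant|k|<2R$ is
bounded independently of $R$. Consequently $Z\cap\Z^2$ is a finite union of sequences with
$|k^{(j+1)}|\geqslant3|k^{(j)}|$. Such a union is a Sidon set.

We conclude that $E$ is the disjoint union of a Sidon set $E_1$ and a set $E_0$ which is a
finite union of cosets of subgroups (the integer points of those components that are lines).
In particular, $\mathbf 1_{E_0}\in B$. The set $E_1$ is finite precisely in case (1), and then
$\mathbf 1_E\in B$.

If $E_1$ is infinite, then $\mathbf 1_{E_1}\notin B$, because a measure with spectrum in a
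Sidon set belongs to $L^2$. So $\mathbf 1_E\notin B$. On the other hand, the multiplier
$1-\mathbf 1_{E_0}$ projects $\{f\colon\hat f|_{E_1}=0\}$ onto $X$. Hence $X$ has l.u.st.\ by
Theorem \ref{sidon}. \qed

\section{Nonisomorphism}\label{S3}

We first deduce Theorem \ref{main} from Theorem \ref{atom}, and then prove the latter. The
use of translation invariant summing operators, followed by a duality argument that produces
a measure, goes back to Kwapie\'n and Pe{\l}czy\'nski \cite{KwP}; see also \cite{P1}. The new
point is that we test these operators only on a sparse union of large cubes. This requires no
information about $P$ beyond \eqref{flat}, and it is enough to detect an atom.

\subsection{Reduction to Theorem \ref{atom}}\label{deduce}
Choose a basis $S_1,\dots,S_m$ of the span of $T$ in which the atom of the gradient becomes
the vector $(1,0,\dots,0)$. The gradient is then $(\delta_0+\nu_1,\nu_2,\dots,\nu_m)$, and its
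transform is a multiple of $(Q_1(k),\dots,Q_m(k))$ at each $k$. Therefore
\begin{equation}\label{rel}
Q_j(1+\hat\nu_1)=Q_1\hat\nu_j\quad(j\geqslant2),\qquad
\hat\nu_1(k)=-1\ \text{ if }Q_1(k)=0.
\end{equation}

The first relation gives $S_jf=S_1f*\nu_j-S_jf*\nu_1$. Suppose that the support of $f$ has
diameter less than $\delta$, and let $U_\delta$ be the ball of radius $\delta$ centered at $0$.
Evaluating at points of the support, we obtain
\[
\|S_jf\|_\infty\leqslant|\nu_j|(U_\delta)\,\|S_1f\|_\infty+|\nu_1|(U_\delta)\,\|S_jf\|_\infty.
\]
Both coefficients tend to $0$ with $\delta$, and (a) follows. Here we have used only that the
$\nu_j$ have no mass at $0$. So the same argument proves the implication
(iv)$\Rightarrow$(v) in Theorem \ref{dich}, for any $T$.

Now let $c$ be a nondegenerate curve. The coefficients of $t,t^2,\dots$ in $c(t)$ are integer
vectors that span $\R^n$. So if $x\notin\Q^n$, the polynomial $c(t)\cdot x$ has an irrational
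coefficient other than the constant term. By Weyl's theorem,
$L^{-1}\sum_{t=1}^Le_{c(t)}(x)\to0$ for all $x$ outside a countable set. The function
$|\hat\nu_j|^2$ is the transform of a measure without atoms, so dominated convergence yields
\begin{equation}\label{weyl}
\frac1L\sum_{t=1}^L|\hat\nu_j(c(t))|^2\to0,\qquad j=1,\dots,m.
\end{equation}
By the second relation in \eqref{rel}, $Q_1\circ c\not\equiv0$. If
$\deg(Q_j\circ c)\geqslant\deg(Q_1\circ c)$ for some $j\geqslant2$, then the first relation gives
$|1+\hat\nu_1(c(t))|\leqslant C|\hat\nu_j(c(t))|$ for all large $t$. This contradicts
\eqref{weyl} and proves (b). \qed

\subsection{A union of cubes}
We keep the notation of Subsection \ref{notation}. Put $\Box(r)=\Z^n\cap[-r,r]^n$ and
$\rho_i=i(2i+1)^n$. Using \eqref{flat}, we choose $x_1,x_2,\dots\in\Z^n$ one after another so
that the cubes $\Lambda_i=x_i+\Box(i)$ are disjoint and
\begin{equation}\label{cubes}
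\|\Pi(k)-\Pi_w\|\leqslant2^{-i}(2R_i+1)^{-n}\quad\text{for }k\in x_i+\Box(R_i),
\end{equation}
where $R_i=\rho_i+\sum_{j<i}(\rho_j+|x_j|_\infty)$. Let
\[
\Lambda=\bigcup_i\Lambda_i,\qquad\Lambda^*=\bigcup_i\big(x_i+\Box(R_i)\big).
\]
For a scalar trigonometric polynomial $F$ with spectrum in $\Lambda^*$, put
\[
F^\sharp=\sum_k\hat F(k)\,e_k\,\Pi(k)w\in X.
\]
By \eqref{cubes}, $\sum_{k\in\Lambda^*}|\Pi(k)w-w|\leqslant1$. Hence
\begin{equation}\label{sharp}
\|F^\sharp\|_\infty\leqslant2\|F\|_\infty,\qquad
\langle\Pi(k)w,w\rangle\geqslant\tfrac12\quad(k\in\Lambda).
\end{equation}

\subsection{Bounded random polynomials}
A \textit{Steinhaus variable} is a random variable uniformly distributed on the unit circle.
The recursion below is the Rudin--Shapiro construction in the form used by Fournier \cite{F}.
The lower estimate is the complex convexity of $L^1$, see \cite{DGT}.

\begin{lemma}\label{RS}
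Let $g_1,\dots,g_N$ be trigonometric polynomials, the spectrum of $g_i$ lying in
$y_i+\Box(r_i)$. Let $\zeta_1,\dots,\zeta_N$ be independent Steinhaus variables. Put $F_0=0$,
$G_0=1$,
\[
F_i=F_{i-1}+\zeta_ig_iG_{i-1},\qquad G_i=G_{i-1}-\bar\zeta_i\bar g_iF_{i-1},
\]
and $F=F_N$. Then
\begin{itemize}
\item[(1)] $|F|^2\leqslant\prod_i(1+|g_i|^2)$;
\item[(2)] the spectrum of $F$ lies in the union of the cubes
$y_i+\Box\big(r_i+\sum_{j<i}(r_j+|y_j|_\infty)\big)$;
\item[(3)] $\Ex\,\bar\zeta_iF=g_i$;
\item[(4)] $\Ex|\theta(F)|\geqslant\big(\frac12\sum_i|\theta(g_i)|^2\big)^{1/2}$ for every linear
functional $\theta$ on the trigonometric polynomials.
\end{itemize}
\end{lemma}

\begin{proof}
We have $|F_i|^2+|G_i|^2=(1+|g_i|^2)(|F_{i-1}|^2+|G_{i-1}|^2)$, which gives (1). By induction,
the spectra of $F_i$ and $G_i$ lie in $\Box(\sum_{j\leqslant i}(r_j+|y_j|_\infty))$. Also,
$F_i$ and $G_i$ depend only on $\zeta_1,\dots,\zeta_i$, and $\Ex G_i=1$. Since
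$F=\sum_i\zeta_ig_iG_{i-1}$, we obtain (2) and (3).

For $0\leqslant r\leqslant1$ and a Steinhaus variable $\zeta$, the binomial series gives
$\Ex|1+r\zeta|=\Ex|(1+r\zeta)^{1/2}|^2\geqslant1+r^2/4$. By homogeneity and symmetry,
\[
\Ex|a+\zeta b|\geqslant\big(|a|^2+\tfrac12|b|^2\big)^{1/2},\qquad a,b\in\C.
\]
We apply this in the variable $\zeta_i$ and use Jensen's inequality in the other variables:
\[
\Ex|\theta(F_i)|\geqslant\Ex\big(|\theta(F_{i-1})|^2+\tfrac12|\theta(g_iG_{i-1})|^2\big)^{1/2}
\geqslant\big((\Ex|\theta(F_{i-1})|)^2+\tfrac12|\theta(g_i)|^2\big)^{1/2}.
\]
Induction proves (4).
\end{proof}

\begin{lemma}\label{two}
Let $(b_k)_{k\in\Lambda}$ be nonnegative and finitely supported, with $\sum b_k^2=1$. There are
independent Steinhaus variables $\varepsilon_k$ and a random polynomial $F$, with spectrum in a
fixed finite subset of $\Lambda^*$, such that $|F|\leqslant4$,
\[
\Ex\,\bar\varepsilon_kF=b_ke_k\quad(k\in\Lambda),\qquad\text{and}\qquad
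\Big(\sum_kb_k^2|\theta(e_k)|^2\Big)^{1/2}\leqslant2\,\Ex|\theta(F)|
\]
for every linear functional $\theta$.
\end{lemma}

\begin{proof}
Let $\eta_k$ ($k\in\Lambda$) and $\zeta_i$ ($i\geqslant1$) be independent Steinhaus variables,
and put $\beta_i^2=\sum_{k\in\Lambda_i}b_k^2$. If $\beta_i>0$, apply Lemma \ref{RS} to the
functions $\beta_i^{-1}b_{x_i+h}e_h$, $h\in\Box(i)$, and the variables $\eta_{x_i+h}$. This gives
a polynomial $H_i$ with $|H_i|^2\leqslant e$ and spectrum in $\Box(\rho_i)$. Put
$g_i=\beta_ie_{x_i}H_i$, and put $g_i=0$ if $\beta_i=0$.

Now apply Lemma \ref{RS} to the $g_i$ and the $\zeta_i$. The resulting polynomial $F$ has spectrum
in $\Lambda^*$ by the choice of $R_i$, and $|F|^2\leqslant\exp(e\sum\beta_i^2)<16$. The variables
$\varepsilon_k=\zeta_i\eta_k$, $k\in\Lambda_i$, are independent, and (3) applied twice gives
$\Ex\,\bar\varepsilon_kF=b_ke_k$. Finally, by (4), Jensen's inequality, and (4) again,
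\[
\Ex|\theta(F)|\geqslant\Big(\tfrac12\sum_i(\Ex|\theta(g_i)|)^2\Big)^{1/2}
\geqslant\Big(\tfrac14\sum_kb_k^2|\theta(e_k)|^2\Big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Summing operators}
Property (U) is used only in the next lemma.

\begin{lemma}\label{summing}
If $X$ has property \textup{(U)}, there is a constant $C_0$ with the following property. If
$(a_k)_{k\in\Lambda}$ is nonnegative and finitely supported, and
\[
\sum_ka_k^2|\hat f(k)|^2\leqslant\|f\|_{L^1}^2\quad\text{for all }f\in X,
\]
then $\|a\|_{\ell^2}\leqslant C_0$.
\end{lemma}

\begin{proof}
Let $I\ne\varnothing$ be the support of $a$. Define $A\colon X\to\ell^2(I)$ by
$(Af)_k=a_k\langle\hat f(k),w\rangle$. Since $\|Af\|\leqslant\|f\|_{L^1}$, the $1$-summing norm of
$A$ is at most $l$. Take $b=a/\|a\|_{\ell^2}$, and let $F$ and $\varepsilon_k$ be as in Lemma
\ref{two}. By \eqref{sharp}, $\|F^\sharp\|_\infty\leqslant8$ and
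\[
\tfrac12\|a\|_{\ell^2}\leqslant\Sigma:=\sum_{k\in I}b_k\,(Ae_k^\sharp)_k.
\]
We estimate $\Sigma$ by a constant independent of $a$.

\textbf{Case 1:} (U1) holds. By the closed graph theorem, the factorization in (U1) comes with a
norm estimate. So $A=A_2A_1$, where $A_1\colon X\to L^1(\lambda)$, $\|A_1\|\leqslant C$, and
$\|A_2\|\leqslant1$. Since $X$ is separable, we may take $\lambda$ to be $\sigma$-finite. Then
$(A_2\varphi)_k=\int\varphi h_k\,d\lambda$ with $\sum_k|h_k|^2\leqslant1$ a.e. We apply the
Cauchy--Schwarz inequality, and then Lemma \ref{two} to the functionals
$e_k\mapsto(A_1e_k^\sharp)(s)$ for almost every $s$:
\[
\Sigma\leqslant\int\Big(\sum_kb_k^2|A_1e_k^\sharp|^2\Big)^{1/2}d\lambda
\leqslant2\,\Ex\int|A_1F^\sharp|\,d\lambda\leqslant16C.
\]

\textbf{Case 2:} (U2) holds. Let $J\colon X^*\to Y$ be an embedding, where $Y$ has l.u.st.\ and
finite cotype. Since $\Ex\,\bar\varepsilon_kF^\sharp=b_ke_k^\sharp$, we have
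\[
\Sigma=\Ex\sum_{k\in I}\bar\varepsilon_k(AF^\sharp)_k
\leqslant8\,\Ex\|A^*\bar\varepsilon\|\leqslant C\,\Ex\|JA^*\bar\varepsilon\|.
\]
The space $Y^*$ also has l.u.st., and $A^{**}J^*$ has $1$-summing norm at most $l\|J\|$. So this
operator factors through an $L^1$-space with a uniform bound. By duality, $JA^*$ factors as
$\ell^2(I)\to C(K)\to Y^{**}$ with a uniform bound. As $Y^{**}$ has finite cotype, Maurey's theorem
provides $q<\infty$ such that every operator $C(K)\to Y^{**}$ is $q$-summing, with $q$-summing norm
at most a fixed multiple of its norm. The Pietsch domination theorem and Khinchin's inequality now
bound $\Ex\|JA^*\bar\varepsilon\|$ by a constant.
\end{proof}

\subsection{The atom}
Let $\mathcal K$ be the set of $l\times l$ matrix functions $M$ on $\Z^n$ such that every entry lies
in the unit ball of $B$ and every $M(k)$ is a nonnegative multiple of $\Pi(k)$. This set is convex
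and compact under pointwise convergence. If $f\in X$ and $\|f\|_{L^1}\leqslant1$, then the function
$\hat f(k)\hat f(k)^*$ belongs to $\mathcal K$, and its trace is $|\hat f(k)|^2$.

Let $(p_k)$ be a finitely supported probability vector on $\Lambda$, and let $s^2$ be the supremum of
$\sum p_k|\hat f(k)|^2$ over such $f$. Then $s>0$, and Lemma \ref{summing} with $a_k=\sqrt{p_k}/s$
gives $s\geqslant1/C_0$. Hence
\[
\max_{M\in\mathcal K}\sum_kp_k\tr M(k)\geqslant c_0:=C_0^{-2}.
\]
By the minimax theorem on finite subsets of $\Lambda$ and by compactness, there is a single
$M\in\mathcal K$ with $\tr M(k)\geqslant c_0$ for all $k\in\Lambda$.

Write $M=M_d+M_c$, according to the discrete and the continuous parts of the measures. By Wiener's
lemma, the averages of $\|M_c(k)\|^2$ over cubes tend to zero as the side tends to infinity,
uniformly in the position of the cube. Consider the function
\[
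\Theta(k)=\dist\big(M_d(k),\{t\Pi_w\colon t\geqslant c_0\}\big).
\]
It is nonnegative and almost periodic on $\Z^n$. For $k\in\Lambda_i$ we have $M(k)=t\Pi(k)$ with
$c_0\leqslant t\leqslant l$. So \eqref{cubes} gives $\Theta(k)\leqslant\|M_c(k)\|+l2^{-i}$ there, and
the averages of $\Theta$ over $\Lambda_i$ tend to zero. Thus $\Theta$ has mean value zero and vanishes
identically. In other words,
\[
M_d=\varphi\,\Pi_w,\qquad\varphi=\tr M_d\geqslant c_0\quad\text{on all of }\Z^n.
\]
By Wiener's inversion theorem for discrete measures, $1/\varphi\in B$. The function
\[
\varphi^{-1}Mw=w+\varphi^{-1}M_cw
\]
is therefore the transform of a $T$-gradient. Its second summand is the transform of a measure without
atoms, because such measures form an ideal. Theorem \ref{atom} is proved. \qed

\section{Factorization through a lattice}\label{S4}

We prove Theorem \ref{sidon} first for the Rademacher functions, and then transfer the result to the
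torus.

\subsection{On the cube}
Let $D=\{-1,1\}^N$, with the uniform probability measure, and let $x_J=\prod_{j\in J}x_j$. Denote by
$X_N$ the subspace of $C(D)$ spanned by the $x_J$ with $|J|\ne1$. The four-point average used below is
in the spirit of the linearity tests of \cite{BLR}.

\begin{theorem}\label{cube}
There are a Banach lattice $L$ and operators $\alpha\colon X_N\to L$ and $\beta\colon L\to X_N$ such
that $\beta\alpha=\id$, $\|\alpha\|\leqslant11/2$, and $\|\beta\|\leqslant1$.
\end{theorem}

\begin{proof}
Let $\omega$ be uniformly distributed in $\{1,2,3\}^N$. For $s=1,2,3$, define $h_s=h_s(\omega)\in D$ by
$(h_s)_j=1$ if $\omega_j=s$ and $(h_s)_j=-1$ otherwise. Put $h_0=\mathbf 1=(1,\dots,1)$. Under
coordinatewise multiplication we have $h_1h_2=h_3$, $h_2h_3=h_1$, and $h_3h_1=h_2$.

Let $L$ be the space of functions $G(x,\omega)$ such that $G(xh_s(\omega),\omega)=G(x,\omega)$ for all
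$s$, with the norm
\[
\|G\|=\max_x\Ex_\omega|G(x,\omega)|.
\]
This is a Banach lattice in the pointwise order. Put $\beta G=\Ex_\omega G$. For each $\omega$, every
coordinate is reversed by some $h_s$, so $G(\cdot,\omega)\in X_N$. Hence $\beta$ is a contraction from $L$
to $X_N$.

Let $\mathcal Rg(x,\omega)=\frac14\sum_{s=0}^3g(xh_s)$. Then $\mathcal Rg\in L$. For $s\geqslant1$, the
coordinates of $h_s$ are independent with mean $-1/3$. So $\beta\mathcal Rx_J=\lambda_{|J|}x_J$, where
\[
\lambda_d=\tfrac14\big(1+3(-\tfrac13)^d\big).
\]
Since $\lambda_d\ne0$ for $d\ne1$, the operator $\beta\mathcal R$ is invertible on $X_N$. We put
$\alpha=\mathcal R(\beta\mathcal R)^{-1}$. Then $\beta\alpha=\id$, and it remains to estimate $\alpha$.

Let $g\in X_N$ and $\|g\|_\infty\leqslant1$. By translation invariance, it suffices to estimate
$\Ex|\alpha g(\mathbf 1,\omega)|$. We regard $g$ as a multilinear polynomial on $\R^N$, and put
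$\tau_m=(-1/3)^m$. For $d\geqslant2$ we have $\lambda_d^{-1}=4\sum_{m\geqslant0}(-3)^m\tau_m^d$, whence
\[
(\beta\mathcal R)^{-1}g(x)=g(0)+4\sum_{m\geqslant0}(-3)^m\big(g(\tau_mx)-g(0)\big).
\]
We apply $\mathcal R$ and subtract the expectation, which is $g(\mathbf 1)$ at the point $\mathbf 1$. This
gives
\begin{equation}\label{series}
\alpha g(\mathbf 1,\omega)-g(\mathbf 1)=\sum_{m\geqslant0}(-3)^m(\Phi_m-\Ex\Phi_m),\qquad
\Phi_m=\sum_{s=1}^3g(\tau_mh_s).
\end{equation}

Fix $m$, put $p=-\tau_m/3$, and expand $g(p\mathbf 1+y)=\sum_Jc_Jy_J$. Let $z$ be a random point of $D$
whose coordinates are independent with mean $p$. Their variance is $1-p^2\geqslant8/9$, so
\begin{equation}\label{biased}
\sum_J|c_J|^2(8/9)^{|J|}\leqslant\Ex|g(z)|^2\leqslant1.
\end{equation}
Put $v_s=h_s+\frac13\mathbf 1$, so that $\tau_mh_s=p\mathbf 1+\tau_mv_s$. The coordinates of each $v_s$ are
independent, with mean $0$ and variance $8/9$. Moreover, $v_1+v_2+v_3=0$. Therefore the terms with $|J|=1$
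cancel in $\Phi_m$, and
\[
\Phi_m-\Ex\Phi_m=\sum_{s=1}^3\sum_{|J|\geqslant2}c_J\tau_m^{|J|}(v_s)_J.
\]
By orthogonality and \eqref{biased}, each of the three inner sums has $L^2$-norm at most
$\tau_m^2=9^{-m}$. Now \eqref{series} yields
\[
\Ex|\alpha g(\mathbf 1,\omega)|\leqslant1+3\sum_{m\geqslant0}3^{-m}=\frac{11}2.\qedhere
\]
\end{proof}

\subsection{On the torus}
Let $E=\{k_1,k_2,\dots\}$ be a Sidon set, which we may assume to be infinite. In this subsection
$X=\{f\in C(\T^n)\colon\hat f|_E=0\}$, and all constants depend only on $E$. The next lemma combines
Pisier's comparison inequality \cite{P2} with the extension argument of L\'evy \cite{L}.

\begin{lemma}\label{transfer}
For every $N$ there are operators $A\colon C(\T^n)\to C(D)$ and $A'\colon C(D)\to L^\infty(\T^n)$, of norm
at most $C$, such that
\[
\Ex_x\big[x_jAf(x)\big]=\hat f(k_j),\qquad\widehat{A'g}(k_j)=\Ex_x\big[x_jg(x)\big],\qquad j\leqslant N.
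\]
\end{lemma}

\begin{proof}
For each $x\in D$ there is a measure of norm at most $C$ whose transform equals $x_j$ at $-k_j$,
$j\leqslant N$. Let $z_1,\dots,z_N$ be vectors in a Banach space. Convolution with this measure shows that
$\sum x_j\bar e_{k_j}z_j$ and $\sum\bar e_{k_j}z_j$ have comparable $L^1$-norms. Averaging over $x$ and
using the contraction principle, we get
\begin{equation}\label{compare}
\int_{\T^n}\Big\|\sum_j\bar e_{k_j}(t)z_j\Big\|\,dt\asymp\Ex_x\Big\|\sum_jx_jz_j\Big\|.
\end{equation}

On the subspace of $L^1(D;C(\T^n))$ formed by the sums $\sum x_jf_j$, consider the functional
\[
\Psi\Big(\sum_jx_jf_j\Big)=\sum_j\hat f_j(k_j)=\int_{\T^n}\sum_j\bar e_{k_j}(t)f_j(t)\,dt.
\]
By \eqref{compare}, its norm is at most $C$. Extend it by the Hahn--Banach theorem, and define $A$ by
$\Ex_x[\varphi\,Af]=\Psi(\varphi\otimes f)$ for $\varphi\in L^1(D)$.

In the same way, the functional $\sum\bar e_{k_j}g_j\mapsto\sum\Ex_x[x_jg_j(x)]$ has norm at most $C$ and
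extends to a functional $\Psi'$ on $L^1(\T^n;C(D))$. Define $A'$ by
$\int\varphi\,A'g=\Psi'(\varphi\otimes g)$ for $\varphi\in L^1(\T^n)$.
\end{proof}

Now let $\sigma$ be a Fej\'er operator. Choose $N$ so large that the spectrum of its kernel meets $E$ only
in points $k_j$ with $j\leqslant N$. By Lemma \ref{transfer}, the operator $\sigma(\id-A'A)$ maps $C(\T^n)$
into $X$, the operator $A$ maps $X$ into $X_N$, and $\sigma A'$ maps $X_N$ into $X$. With $\alpha$ and
$\beta$ from Theorem \ref{cube}, we have
\[
\sigma f=\sigma(\id-A'A)f+(\sigma A'\beta)(\alpha Af),\qquad f\in X.
\]
Thus $\sigma\colon X\to X$ factors through the Banach lattice $C(\T^n)\oplus L$, with a bound independent
of $\sigma$.

Finally, let $X_0$ be a finite-dimensional subspace of $X$, and let $\pi$ be a projection of $X$ onto
$X_0$. If the order of $\sigma$ is large, the operator $W=\id+(\sigma-\id)\pi$ is invertible on $X$ with
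$\|W^{-1}\|\leqslant2$. Since $W=\sigma$ on $X_0$, the inclusion of $X_0$ in $X$ equals
$W^{-1}\sigma|_{X_0}$. So it factors through a Banach lattice with a bound independent of $X_0$. This
proves Theorem \ref{sidon}. \qed

\end{document}
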